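\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\SV}[1]{\lVert#1\rVert}
\newcommand*{\Pos}{\mathcal{P}}
\newcommand*{\fl}[1]{\widehat{#1}}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal triangulated spheres and Davis' manifolds\\ with small simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
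\maketitle

\begin{abstract}
Davis' construction turns a triangulation $T$ of $S^{n-1}$ into a closed $n$-manifold $M(T)$. Milizia ordered triangulations by the existence of simplicial maps of nonzero degree, and proved that for $n=3$ those giving positive simplicial volume have a single minimal element. We settle the finiteness of the set of minimal elements in all higher dimensions: for every $n\ge4$ it is infinite, and it grows superexponentially with the number of vertices. We also prove that the simplicial volumes of Davis' $n$-manifolds are dense in $[0,\infty)$ for $n\ge4$, and that they include every nonnegative rational number for $n=4$. Finally, we exhibit for each $n\ge4$ a minimal element whose domination can require arbitrarily large degree and is NP-complete to decide. The triangulations we construct are not flag.
\end{abstract}

\section{Introduction}

This paper answers the following question, raised by Francesco Milizia.

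\begin{question}[{\cite[Section 1.2 and Question 7.6]{Mil}}]\label{q:main}
Let $n\ge4$. Among the triangulations of $S^{n-1}$ whose Davis' manifold has positive simplicial volume, are only finitely many minimal with respect to dominance?
\end{question}

Let us explain the terms. The simplest form of Davis' reflection group trick \cite{Dav83,Dav08} associates to a simplicial complex $T$ homeomorphic to $S^{n-1}$ a closed connected orientable $n$-manifold $M(T)$. Its simplicial volume is denoted by $\SV{M(T)}$. The manifold is aspherical when $T$ is flag, and Milizia was led to these manifolds by Gromov's question whether aspherical manifolds of zero simplicial volume have zero Euler characteristic.

\begin{definition}[\cite{Mil}]
A triangulation $T$ of $S^{n-1}$ \emph{dominates} another one, $T'$, if some simplicial map $T\to T'$ has nonzero degree. We denote by $\Pos_n$ the set of isomorphism classes of triangulations $T$ of $S^{n-1}$ with $\SV{M(T)}>0$, partially ordered by dominance.
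\end{definition}

If $T$ dominates $T'$, then $\SV{M(T)}\ge\SV{M(T')}$ \cite[Corollary 4.4]{Mil}. Hence a triangulation lies in $\Pos_n$ exactly when it dominates a minimal element of $\Pos_n$. A positive answer to Question~\ref{q:main} would characterize positivity of the simplicial volume by a finite list of spheres.

\subsection{Dimensions two and three}

The pentagon $C_5$ is the only minimal element of $\Pos_2$. The main theorem of \cite{Mil} treats the next dimension. Let $T_9$ be the flag $2$-sphere obtained from the boundary of a triangular prism by coning off its three square faces.

\begin{theorem}[{Milizia \cite[Theorem 1.3]{Mil}}]\label{thm:milizia}
A triangulation of $S^2$, flag or not, lies in $\Pos_3$ if and only if it dominates $T_9$. In that case it admits a simplicial map of degree one onto $T_9$.
\end{theorem}

In particular, the simplicial volumes of three-dimensional Davis' manifolds have a gap at zero. Using graph minors, Milizia also proved that any fixed triangulation of $S^2$ can always be dominated with bounded degree, if it is dominated at all, and that its domination can be tested in cubic time \cite[Corollaries 7.7 and 7.10]{Mil}.

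For $n=4$ he singled out two flag spheres: the join $T_{10}$ of two pentagons, and a sphere $T_{12}$ with twelve vertices. Among some four million flag spheres produced by his computer search, all but the octahedral one dominate $T_{10}$ or $T_{12}$. Since then, Lai and Wan \cite{LW} have shown that $T_{12}\in\Pos_4$, and Choi \cite{Choi} has proved the Lutz--Nevo conjecture, which describes the flag $3$-spheres with $\chi(M(T))=0$. To our knowledge, Question~\ref{q:main} has remained open for every $n\ge4$.

\subsection{Dimension four and higher}

Our main result shows that $\Pos_n$ has finitely many minimal elements only for $n\le3$.

\begin{theorem}\label{thm:count}
For every $n\ge4$, the poset $\Pos_n$ has infinitely many minimal elements. More precisely, there is $c>0$ such that, for all large $N$, at least $\exp(cN^{5/4})$ minimal elements have at most $N$ vertices.
\end{theorem}

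The gap at zero also disappears.

\begin{theorem}\label{thm:spectrum}
For every $n\ge4$, the numbers $\SV{M(T)}$, where $T$ ranges over the triangulations of $S^{n-1}$, are dense in $[0,\infty)$. Every nonnegative rational number equals $\SV{M(T)}$ for some triangulation $T$ of $S^3$.
\end{theorem}

Heuer and L\"oh \cite[Theorems A and B]{HL} proved both statements for the class of all closed orientable manifolds. Theorem~\ref{thm:spectrum} strengthens their results by placing the examples among Davis' manifolds, whose fundamental groups have finite index in right-angled Coxeter groups.

The statements about degrees and algorithms fail as well. Set
\[ J_2=C_5,\qquad J_3=T_9,\qquad J_n=C_5\star J_{n-2}\quad(n\ge4), \]
where $\star$ denotes the join. Thus $J_n$ is a flag triangulation of $S^{n-1}$, and $J_4=T_{10}$.

\begin{theorem}\label{thm:degree}
Let $n\ge4$.
\begin{enumerate}[label=(\roman*)]
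\item $J_n$ is a minimal element of $\Pos_n$.
\item For every $d\ge1$ there is a triangulation $T$ that dominates $J_n$, and such that every simplicial map $T\to J_n$ has degree $0$ or $\pm d$.
\item It is NP-complete to decide whether a given triangulation of $S^{n-1}$ dominates $J_n$.
\end{enumerate}
\end{theorem}

This answers the higher-dimensional part of \cite[Question 7.8]{Mil}, and \cite[Question 6.22]{Mil} for the target $T_{10}$ and arbitrary input spheres.

The outline of the proof of Theorem~\ref{thm:spectrum} is taken from Heuer and L\"oh: find an integral $2$-class of small norm, multiply it by a fixed class, and realize the product by a manifold. They use stable commutator length for the first step and Thom's realization theorem for the last. Here both steps have to be combinatorial. They also have to use few vertices, because each vertex of $T$ contributes a factor $2$ to $\SV{M(T)}$. We divide a class by an integer $q$ inside a graph with only $O((\log q)^{4/5})$ vertices, and then build a sphere around this graph with a linear number of additional vertices. For the latter we cone off staircase-shaped balls in a cyclic polytope, a device adapted from Nevo, Santos and Wilson \cite{NSW}. A related absence of a uniform gap, for stable commutator length in right-angled Artin groups, was found by Chen and Heuer \cite{CH}.

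Like Theorem~\ref{thm:milizia}, our theorems concern all triangulations. The spheres we construct are not flag, and we do not settle the version of Question~\ref{q:main} restricted to flag spheres.

\subsection*{Structure of the paper}
Section~\ref{sec:pre} fixes notation and lists the facts we quote about simplicial volume. In Section~\ref{sec:davis} we use Davis' construction to define a seminorm on the homology of any simplicial complex. Section~\ref{sec:2dim} produces small graphs containing closed walks of very small positive seminorm, and Section~\ref{sec:spheres} turns closed walks into spheres. Theorems~\ref{thm:count} and~\ref{thm:spectrum} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:degree} in Section~\ref{sec:retract}. Section~\ref{sec:questions} contains open questions.

\section{Preliminaries}\label{sec:pre}

\subsection{Simplicial volume}
Homology has real coefficients throughout. The $\ell^1$-seminorm $\SV{\alpha}_1$ of a singular homology class is the infimum of the sums of the absolute values of the coefficients of its representing cycles. The simplicial volume $\SV{M}$ is the seminorm of the fundamental class $[M]$. We use the following facts, in which all spaces are connected CW complexes and $\Sigma_g$ is the closed oriented surface of genus $g$.

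\begin{enumerate}[label=(F\arabic*)]
\item\label{F:map} Continuous maps do not increase the seminorm. Maps inducing an isomorphism on $\pi_1$ preserve it \cite{Gro,Fri}.
\item\label{F:prod} If $\alpha$ and $\beta$ have degrees $k$ and $m$, then
$\SV{\alpha}_1\SV{\beta}_1\le\SV{\alpha\times\beta}_1\le2^{k+m}\SV{\alpha}_1\SV{\beta}_1$ \cite{Gro}, \cite[Section 2]{HL}.
\item\label{F:surf} We have $\SV{S^1}=0$ and $\SV{\Sigma_g}=4g-4$ for $g\ge1$. The seminorm of $\alpha\in H_2(X)$ is the infimum of $\sum_i\abs{\lambda_i}\,\SV{\Sigma_{g_i}}$ over the finite expressions $\alpha=\sum_i\lambda_i(\Phi_i)_*[\Sigma_{g_i}]$, with $\lambda_i\in\R$ and $\Phi_i\colon\Sigma_{g_i}\to X$ continuous \cite[Proposition 2.4]{CL}. We may require $g_i\ge1$, since the torus maps onto $S^2$ with degree one.
\item\label{F:HL} If $\alpha\in H_2(X)$ and $g\ge2$, then $\SV{\alpha\times[\Sigma_g]}_1=6(g-1)\SV{\alpha}_1$. This is \cite[Theorem E]{HL}, transferred from groups to spaces by \ref{F:map}.
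\end{enumerate}

\subsection{Simplicial complexes}
Simplicial complexes are finite, graphs are complexes of dimension at most one, and $V(K)$ is the vertex set of $K$. A complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. We write $\fl K$ for the flag complex with the same $1$-skeleton as $K$. A map of vertices into a flag complex is simplicial as soon as it sends adjacent vertices to adjacent or equal ones. In particular, a simplicial map $K\to L$ extends to $\fl K\to\fl L$.

Simplicial chain complexes are augmented. Joining oriented simplices gives a product
\[ \star\colon\widetilde H_{k-1}(K)\otimes\widetilde H_{m-1}(L)\to\widetilde H_{k+m-1}(K\star L). \]
Triangulated spheres are oriented, and $[T]$ is the fundamental class of $T$. We write $C_\ell$ for the $\ell$-gon. A \emph{closed walk} of length $\ell\ge3$ in $K$ is a simplicial map $\omega\colon C_\ell\to K$, so consecutive vertices of a walk may coincide. We put $[\omega]=\omega_*[C_\ell]$, and call $\omega$ \emph{spanning} if it visits every vertex of $K$.

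\section{Davis' construction and homology classes}\label{sec:davis}

Let $K$ be a simplicial complex with vertex set $V$. A face $F$ of the cube $[-1,1]^V$ has \emph{type} $\sigma\subseteq V$ if its nonconstant coordinates are those in $\sigma$. Let $\varepsilon(F)\in\{\pm1\}$ be the product of its constant coordinates. The Davis complex $M(K)$ is the union of the faces whose type is a simplex of $K$, the empty simplex included. It is connected, and $M(K\star L)=M(K)\times M(L)$.

For an oriented simplex $\sigma=(v_1,\dots,v_k)$, orient the faces of type $\sigma$ by the coordinates $x_{v_1},\dots,x_{v_k}$, and put
\[ \mu(\sigma)=2^{-\abs V}\sum_{F\text{ of type }\sigma}\varepsilon(F)\,F. \]
The formula for the boundary of a cube gives $\partial\mu=\mu\partial$. So $\mu$ induces linear maps $\widetilde H_{k-1}(K)\to H_k(M(K))$.

\begin{definition}
For $z\in\widetilde H_{k-1}(K)$, let $\nu_K(z)=\SV{\mu(z)}_1$. This is a seminorm, and we call $z$ \emph{null} if $\nu_K(z)=0$. For a triangulated sphere $T$ we write $\nu(T)=\nu_T([T])$.
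\end{definition}

We omit the subscript when the complex is clear. The first item below extends \cite[Corollary 4.4]{Mil}, and its proof uses a variant of the map constructed there.

\begin{lemma}\label{lem:nu}
Let $z\in\widetilde H_{k-1}(K)$ and $z'\in\widetilde H_{m-1}(L)$.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:fun} If $f\colon K\to L$ is simplicial, then $\nu_L(f_*z)\le\nu_K(z)$.
\item\label{it:flag} The inclusion $K\subseteq\fl K$ preserves $\nu$.
\item\label{it:sphere} If $T$ is a triangulated sphere, then $\SV{M(T)}=2^{\abs{V(T)}}\nu(T)$.
\item\label{it:join} $\nu(z)\nu(z')\le\nu(z\star z')\le2^{k+m}\nu(z)\nu(z')$.
\item\label{it:pent} If $k=2$, then $\nu(z\star[C_5])=\frac34\nu(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:fun} The group $\{\pm1\}^V$ acts on $M(K)$ by coordinatewise multiplication. Put $\sgn(w)=\prod_vw_v$ and
\[ A_K=2^{-\abs V}\sum_{w\in\{\pm1\}^V}\sgn(w)\,w_*. \]
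This operator does not increase the $\ell^1$-seminorm, and $A_Kw_*=\sgn(w)A_K$. Subdivide $M(K)$ along the coordinate hyperplanes, and let $\kappa(\sigma)$ be the oriented cell $[0,1]^\sigma\times\{1\}^{V\setminus\sigma}$. Then $\mu(\sigma)=A_K\kappa(\sigma)$.

Define $f_M\colon M(K)\to M(L)$ by $f_M(x)_u=\prod_{f(v)=u}x_v$, where an empty product is $1$. This map is cellular for the subdivisions. On cellular chains it sends $\kappa(\sigma)$ to $\kappa(f\sigma)$ if $f$ is injective on $\sigma$, and to $0$ otherwise. Moreover $f_M(wx)=f_M(w)f_M(x)$ and $\sgn(f_M(w))=\sgn(w)$. It follows that $A_L(f_M)_*\mu(z)=\mu(f_*z)$, which gives the inequality.

\ref{it:flag} The complexes $M(K)$ and $M(\fl K)$ have the same $2$-skeleton, so \ref{F:map} applies.

\ref{it:sphere} The cycle $2^{\abs{V(T)}}\mu([T])$ contains each top-dimensional cube with coefficient $\pm1$. Hence it is a fundamental cycle of $M(T)$.

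\ref{it:join} and \ref{it:pent} follow from $\mu(z\star z')=\mu(z)\times\mu(z')$, together with \ref{F:prod} and \ref{F:HL}. For the constant, $M(C_5)=\Sigma_5$ and $2^{-5}\cdot6\cdot4=\frac34$.
\end{proof}

In particular, null classes stay null under simplicial maps and under joins with any class. Adding a null class does not change the value of $\nu$.

\begin{example}\label{ex:polygons}
Since $M(S^0)$ is a circle, $\nu(S^0)=0$. For $\ell\ge4$ the surface $M(C_\ell)$ has Euler characteristic $2^{\ell-2}(4-\ell)$, so $\nu(C_\ell)=(\ell-4)/2$. Consequently a closed walk of length $4$ in any complex is null, and one of length $6$ has $\nu\le1$. Theorem~\ref{thm:milizia} and Lemma~\ref{lem:nu}\ref{it:join} give $\nu(J_n)>0$ for all $n\ge2$.
\end{example}

\begin{lemma}\label{lem:null}
Let $x$ be a vertex of a flag complex $K$, and let $U$ be the set of vertices distinct from $x$ and not adjacent to it. If no two vertices of $U$ are adjacent, then every class in $\widetilde H_*(K)$ is null.
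\end{lemma}

\begin{proof}
A simplex contains at most one vertex of $U$, and it lies in the closed star of $x$ if it contains none. So a cycle can be written as $z=z_0+\sum_{u\in U}u\star z_u$, with $z_0$ in the closed star of $x$ and $z_u$ in the link of $u$. The equation $\partial z=0$ forces $\partial z_u=0$. The link of $u$ is contained in that of $x$. Thus $z-\sum_u(u-x)\star z_u$ is a cycle in the closed star of $x$, hence a boundary. Each $(u-x)\star z_u$ is null because $\nu(S^0)=0$.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $T$ be a triangulation of $S^{n-1}$, with $n\ge3$. Let $T^+$ be obtained by \emph{stacking}, that is, by replacing a facet $\sigma$ with the cone over $\partial\sigma$ from a new vertex $v$. Then $\SV{M(T^+)}=2\SV{M(T)}$.
\end{lemma}

\begin{proof}
We have $T\subseteq\fl{T^+}$, and $[T]=[T^+]$ in $\fl{T^+}$ because $\sigma\cup\{v\}$ is a simplex there. So $\nu(T^+)\le\nu(T)$. Sending $v$ to a vertex of $\sigma$ gives a map $T^+\to T$ of degree one, and hence the opposite inequality. Now apply Lemma~\ref{lem:nu}\ref{it:sphere}.
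\end{proof}

\section{Davis' complexes of dimension 2}\label{sec:2dim}

The goal of this section is the following statement.

\begin{theorem}\label{thm:graphs}
For every integer $q\ge2$ there is a connected bipartite graph $\Gamma_q$ with $O((\log q)^{4/5})$ vertices, containing closed walks $\zeta$ and $\eta$ of length $6$, such that $[\eta]-q[\zeta]$ is null and $\nu([\zeta])=1/q$.
\end{theorem}

We begin with a lower bound for $\nu$. We cut a surface along the preimages of the coordinate hyperplanes, as in the dissections of Crisp and Wiest \cite{CW}, and apply a combinatorial Gauss--Bonnet count.

\begin{proposition}\label{prop:lower}
Let $\Gamma$ be a bipartite graph. Let $\theta$ be a real $1$-cochain that vanishes on all $4$-cycles and satisfies $\abs{\theta(e)}\le1$ for every edge $e$. Then $\nu_\Gamma(z)\ge\abs{\theta(z)}/6$ for every $z\in H_1(\Gamma)$.
\end{proposition}

\begin{proof}
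Define a cellular $2$-cochain on $M(\Gamma)$ by $\Theta(F)=\varepsilon(F)\theta(u,v)$, for each square $F$ of type $\{u,v\}$ oriented by $(x_u,x_v)$. It is a cocycle, since $M(\Gamma)$ has no $3$-cells. There are $2^{\abs{V(\Gamma)}-2}$ squares of each type, so $\Theta(\mu(z))=\theta(z)/4$. By \ref{F:surf}, it suffices to prove that
\begin{equation}\label{eq:surface}
\abs{\Theta(\Phi_*[\Sigma])}\le\tfrac32\SV{\Sigma}=-3\chi(\Sigma)
\end{equation}
for every map $\Phi\colon\Sigma\to M(\Gamma)$ from a closed connected oriented surface of positive genus.

\medskip\noindent\textbf{Step 1: a system of curves.}
Let $\Phi_v$ be the coordinates of $\Phi$. By Sard's theorem we can choose smooth functions $g_v\colon\Sigma\to\R$ with $\abs{g_v-\Phi_v}<1/2$, such that $0$ is a regular value of each $g_v$ and of each $(g_u,g_v)$ with $u\ne v$. The sets $Z_v=g_v^{-1}(0)$ are pairwise transverse closed $1$-manifolds. Since $\abs{\Phi_v}<1/2$ on $Z_v$, the labels of the curves through any point span a simplex of $\Gamma$. So there are no triple points, and $Z_u$ meets $Z_v$ only if $u$ and $v$ are adjacent. Give a crossing $p\in Z_u\cap Z_v$ the weight
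\[ \theta(u,v)\cdot\sgn\det d_p(g_u,g_v)\cdot\prod_{t\ne u,v}\sgn g_t(p), \]
which does not depend on the order of $u$ and $v$. Let $I$ be the sum of all the weights.

We claim that $I=\Theta(\Phi_*[\Sigma])$. Let $F$ be a square of type $\{u,v\}$, and let $U_F\subseteq\Sigma$ be the preimage of its interior. The coefficient of $F$ in $\Phi_*[\Sigma]$ is the degree of $(\Phi_u,\Phi_v)|_{U_F}$ over the origin. On the frontier of $U_F$ we have $\max(\abs{\Phi_u},\abs{\Phi_v})=1$, so this degree is the signed number of zeros of $(g_u,g_v)$ in $U_F$. Every crossing lies in exactly one $U_F$, and there the last factor of its weight is $\varepsilon(F)$. This proves the claim.

\medskip\noindent\textbf{Step 2: regions.}
Call \emph{regions} the components of $\Sigma\setminus\bigcup_vZ_v$. Each $g_v$ has constant sign on a region. Thus the two sides of an arc, and the four quadrants at a crossing, belong to distinct regions, and the closure of a region $R$ is a compact surface with corners. Let $k_R$ be the number of its corners, and let $\sgn(R)$ be the sign of $\prod_vg_v$ on $R$.

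Follow the oriented boundary of $R$, and record the oriented edge $(u,v)$ at each corner where it passes from $Z_u$ to $Z_v$. The sum of these edges is a $1$-cycle $z_R$ in $\Gamma$. Near a crossing $p$, order $u$ and $v$ so that $(g_u,g_v)$ is a positive chart. The quadrants with $g_ug_v>0$ record $(u,v)$, and the other two record $(v,u)$. So each of the four corners at $p$ contributes the weight of $p$ to $\sum_R\sgn(R)\theta(z_R)$. This gives the first of the identities
\begin{equation}\label{eq:regions}
4I=\sum_R\sgn(R)\,\theta(z_R),\qquad -4\chi(\Sigma)=\sum_R\bigl(k_R-4\chi(R)\bigr).
\end{equation}
The second holds because $\chi(\bigcup_vZ_v)$ is minus the number of crossings.

\medskip\noindent\textbf{Step 3: the estimate.}
From now on we forget $\Phi$ and modify the functions $g_v$, keeping $I$ and the crossing pattern allowed in Step~1. Suppose that a region is a disc with two corners. These record opposite edges $(u,v)$ and $(v,u)$, so their weights cancel. Compose $g_u$ with a diffeomorphism, supported near the disc, that pushes $Z_u$ across it. This removes the two crossings and leaves the other weights unchanged. If a region is a disc without corners, change the relevant $g_v$ near that disc so as to remove its boundary circle. After finitely many such moves neither kind of disc remains. The identities \eqref{eq:regions} still hold.

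Now every region satisfies $\abs{\theta(z_R)}\le3(k_R-4\chi(R))$. Indeed, $\abs{\theta(z_R)}\le k_R$, which is enough when $\chi(R)\le0$. Otherwise $R$ is a disc, and $k_R$ is even because $\Gamma$ is bipartite. If $k_R=4$, then $z_R$ is zero or a $4$-cycle, so $\theta(z_R)=0$. If $k_R\ge6$, then $k_R\le3(k_R-4)$. Summing over the regions and using \eqref{eq:regions} proves \eqref{eq:surface}.
\end{proof}

Next we divide a short cycle by $q$ in a complex of size $O(\log q)$.

\begin{lemma}\label{lem:Y}
For every $q\ge2$ there is a connected $2$-dimensional simplicial complex $Y$, with $O(\log q)$ simplices and valences bounded by a universal constant, having the following property. There are oriented edge cycles $t$ and $t'$ of length $3$ with $[t']=q[t]$ in $H_1(Y)$, and a $1$-cocycle $\varphi$ with $\varphi(t')=3$ and $\abs{\varphi(e)}\le1$ for all edges $e$.
\end{lemma}

\begin{proof}
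List the powers of two up to $q$, followed by the partial sums with at least two terms of the binary expansion of $q$. We get a sequence $1=q_0,q_1,\dots,q_r=q$ with $r\le2\log_2q$ and all $q_i\le q$. For each $i\ge1$ we have an equation $q_i=q_j+q_k$ with $j,k<i$, and each index occurs at most three times on the right-hand sides.

Take disjoint oriented copies $t_0,\dots,t_r$ of $C_3$, and let $\varphi$ be $q_i/q$ on each edge of $t_i$. For each equation $q_i=q_j+q_k$, take the standard triangulation of the torus with vertex set $(\Z/3)^2$ and edges in the directions $(1,0)$, $(0,1)$, $(1,1)$. Let $\varphi$ be $q_j/q$, $q_k/q$, $q_i/q$ on the edges in these three directions. This is a cocycle on the torus.

Choose a straight cycle of length $3$ in each direction, and connect these cycles to $t_j$, $t_k$, $t_i$ by three annuli, respecting orientations. Each annulus is $C_3\times[0,2]$, with three new vertices at level $1$ and with a diagonal in each of its six squares. The new vertices ensure that the result $Y$ is a simplicial complex. Extend $\varphi$ over each annulus by pulling back along the projection to $C_3$. The tori give $[t_i]=[t_j]+[t_k]$, so $[t_i]=q_i[t_0]$. Take $t=t_0$ and $t'=t_r$.
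\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Let $\Gamma$ be the graph whose vertices are the nonempty simplices of $Y$, with $\sigma$ joined to $\tau$ when $\sigma$ is a face of $\tau$ of codimension one. It is connected, bipartite by parity of dimension, and has bounded valences and $E=O(\log q)$ edges. It contains the subdivided $1$-skeleton of $Y$. Let $\zeta$ and $\eta$ be the subdivisions of $t$ and $t'$.

The $4$-cycles of $\Gamma$ are exactly the cycles $(v,e,\tau,e')$, where $e$ and $e'$ are the two sides of a triangle $\tau$ at a vertex $v$. The subdivided boundary of a triangle is the sum of three of them. Hence $[\eta]-q[\zeta]$ is a linear combination of $4$-cycles.

On each simplex $\tau$ of $Y$ choose an affine function $h_\tau$ whose differences along edges are given by $\varphi$. Writing $b_\sigma$ for the barycentre of $\sigma$, put
\[ \theta(\sigma,\tau)=2\bigl(h_\tau(b_\tau)-h_\tau(b_\sigma)\bigr)\qquad\text{for }\sigma\subset\tau\text{ adjacent in }\Gamma. \]
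If $\tau$ is an edge, this is $\pm\varphi(\tau)$. If $\sigma=\{u,v\}$ and $\tau=\{u,v,w\}$, it is $(\varphi(u,w)+\varphi(v,w))/3$. So $\abs\theta\le1$ on all edges. Each $4$-cycle lies in a single triangle, so $\theta$ vanishes on it. Finally $\theta([\eta])=2\varphi(t')=6$.

We now reduce the number of vertices. Let $\Delta$ be the larger of $\lceil E^{1/5}\rceil$ and the maximal valence of $\Gamma$. As long as possible, identify two vertices that lie in the same colour class, have valence at most $\Delta$, and are at distance greater than $4$ in the current graph. Each identification gives a connected bipartite graph with the same edges and the same $4$-cycles, and all valences stay at most $2\Delta$.

Let $\Gamma_q$ be the final graph. It has at most $2E/\Delta$ vertices of valence greater than $\Delta$. In each colour class, the remaining vertices lie in a ball of radius $4$, which has at most $2(2\Delta)^4$ vertices. Therefore $\abs{V(\Gamma_q)}=O(E^{4/5})$.

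In $\Gamma_q$ the class $[\eta]-q[\zeta]$ is null and $\nu([\eta])\le1$, by Example~\ref{ex:polygons}. The cochain $\theta$ still satisfies the hypotheses of Proposition~\ref{prop:lower}, so $\nu([\eta])\ge1$. Hence $q\,\nu([\zeta])=\nu([\eta])=1$.
\end{proof}

\section{From closed walks to spheres}\label{sec:spheres}

The next result realizes the join of a closed walk and a sphere, up to a null class, as the fundamental class of a triangulated sphere.

\begin{theorem}\label{thm:realize}
Let $n\ge4$, and let $S$ be a flag PL triangulation of $S^{n-3}$. Let $\omega$ be a spanning closed walk of length $\ell$ in a flag complex $K$. Then there are a triangulation $T$ of $S^{n-1}$ with $\abs{V(S)}+6\ell-3$ vertices, and simplicial maps
\[ r\colon\fl T\to K\star S,\qquad s\colon K\star S\to\fl T, \]
such that $r_*[T]=[\omega]\star[S]$ and $[T]-s_*([\omega]\star[S])$ is null in $\fl T$. In particular,
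\[ \SV{M(T)}=2^{\abs{V(S)}+6\ell-3}\,\nu_{K\star S}([\omega]\star[S]). \]
For fixed $S$, one can compute $T$ in polynomial time from $\omega$ and the $1$-skeleton of $K$.
\end{theorem}

We will obtain $T$ from $C_\ell\star S$ by retriangulating the star of one edge of $S$. This is where we need $n\ge4$: for $n=3$ the sphere $S$ has no edges. The new triangulation is built from the following ball. We write $\partial(xy)$ for the complex consisting of two nonadjacent vertices $x$ and $y$.

\begin{lemma}\label{lem:ball}
Let $H$ be a graph on the vertices $a_1,\dots,a_\ell$, with $\ell\ge3$, that contains the cycle $\gamma=(a_1,\dots,a_\ell)$. There is a PL triangulated $3$-ball $D$ with $6\ell-1$ vertices and boundary $\partial(xy)\star\gamma$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $a_i$ and $a_j$ are adjacent in $D$ if and only if they are adjacent in $H$;
\item $x$ and $y$ are adjacent in $D$;
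\item among the vertices distinct from $x$ and not adjacent to it, no two are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a ball containing all the edges $a_ia_j$.}
Consider the cyclically ordered vertices $x,y,p_0,\dots,p_{3\ell-1}$, and set $a_i=p_{3i-2}$. By Gale's evenness condition, the unions of two disjoint pairs of cyclically consecutive vertices are the facets of a $3$-sphere, the boundary of a cyclic $4$-polytope. The link of the edge $xy$ is the cycle $\pi=(p_0,\dots,p_{3\ell-1})$. Removing the simplices that contain $xy$ leaves a ball $B$ with boundary $\partial(xy)\star\pi$. It contains the tetrahedra
\[ \langle\alpha,\beta\rangle=\{p_{\alpha-1},p_\alpha,p_{\beta-1},p_\beta\},\qquad 1\le\alpha,\quad\alpha+2\le\beta\le3\ell-1. \]
We picture $\langle\alpha,\beta\rangle$ as the cell in row $\alpha$ and column $\beta$ of a grid. For $i<j$, the edge $a_ia_j$ is surrounded by the block of four cells with rows $3i-2,3i-1$ and columns $3j-2,3j-1$.

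\medskip\noindent\textbf{Step 2: removing edges.}
Call a pair $i<j$ \emph{unwanted} if $a_ia_j$ is not an edge of $H$, or is an edge of $\gamma$. We remove all the unwanted edges with the same value of $i+j$ using a single new vertex.

Fix $k\in\{3,\dots,2\ell-1\}$, and go through the pairs $1\le i<j\le\ell$ with $i+j=k$ in order of increasing $i$. For each pair, list the cells
\[ \langle3i-2,3j-1\rangle,\quad\langle3i-1,3j-1\rangle,\quad\langle3i-1,3j-2\rangle. \]
Unless the pair is the last one, continue with
\[ \langle3i,3j-2\rangle,\quad\langle3i,3j-3\rangle,\quad\langle3i,3j-4\rangle. \]
In the resulting list, each step either raises the row by one or lowers the column by one. So each tetrahedron after the first shares a triangle with its predecessor, and its fourth vertex has not appeared before. Their union is therefore a ball without interior vertices or edges.

For each unwanted pair with $i+j=k$, add the fourth cell of its block,
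\[ \langle3i-2,3j-2\rangle=\{p_{3i-3},a_i,p_{3j-3},a_j\}. \]
Its two triangles containing $a_ia_j$ are already present. All its faces outside these triangles contain the edge $p_{3i-3}p_{3j-3}$. That edge lies only in cells with row $3i-3$ or $3i-2$ and column $3j-3$ or $3j-2$, and no other such cell is used for this value of $k$. Thus the new tetrahedron is attached along exactly two triangles. The union is still a ball, $a_ia_j$ is its only new interior edge, and no vertex becomes interior. Call the final ball $B_k$.

The balls $B_k$ have no tetrahedra in common. Indeed, different pairs have disjoint blocks, no block meets a row $3i$, and in that row different values of $j$ use different columns. We may therefore replace each $B_k$ by the cone over $\partial B_k$ from a new vertex $c_k$. We get a ball $B'$ with the same boundary as $B$. It contains the edge $a_ia_j$ exactly when the pair is not unwanted, and no two of the $c_k$ are adjacent.

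\medskip\noindent\textbf{Step 3: adjusting the boundary.}
For each $i$ modulo $\ell$, let $\pi_i$ be the path of length $3$ from $a_i$ to $a_{i+1}$ in $\pi$. Close it up with the edge $a_ia_{i+1}$, which is not in $B'$, and let $Q_i$ be the cone over this $4$-cycle from a new vertex. Attach the balls $\partial(xy)\star Q_i$ to $B'$, one after the other, along the boundary discs $\partial(xy)\star\pi_i$. The result is a ball with boundary $\partial(xy)\star\gamma$, and it satisfies (1).

Finally choose a triangle $\tau$ of $Q_1$, and replace the two tetrahedra of $\partial(xy)\star\tau$ by the three tetrahedra of $xy\star\partial\tau$. This adds the edge $xy$ and removes no edge. In the resulting ball $D$, the vertex $x$ is adjacent to all other vertices except the $c_k$. The number of vertices is $(3\ell+2)+(2\ell-3)+\ell=6\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
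Let $\gamma=(a_1,\dots,a_\ell)$ be the domain of $\omega$. Define $H$ by joining distinct vertices $a_i$ and $a_j$ whenever $\omega(a_i)$ and $\omega(a_j)$ are equal or adjacent. Let $D$ be given by Lemma~\ref{lem:ball}.

Identify $x$ and $y$ with the endpoints of an edge of $S$. Its link $\Lambda$ in $S$ is a PL sphere of dimension $n-5$, with $\Lambda=\{\emptyset\}$ if $n=4$. In the sphere $\gamma\star S$, the closed star of $xy$ is the ball $xy\star\gamma\star\Lambda$, whose boundary is $\partial D\star\Lambda$. Replace this star by the ball $D\star\Lambda$; that is, put
\[ T=\{\sigma\in\gamma\star S:\{x,y\}\not\subseteq\sigma\}\ \cup\ (D\star\Lambda). \]
A simplex of $D$ that belongs to $\gamma\star S$ and does not contain $xy$ lies in $\partial D$. So the two parts meet exactly in $\partial D\star\Lambda$, and $T$ is a sphere. It has the stated number of vertices, and the construction takes polynomial time. Every edge of $H\star S$ is an edge of $T$, so $\fl H\star S\subseteq\fl T$.

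Let $r$ agree with $\omega$ on the $a_i$ and with the identity on $V(S)$, and let it send all other vertices to $x$. Those other vertices have all their neighbours in $W=V(D)\cup V(\Lambda)$, and every vertex of $r(W)$ is equal or adjacent to $x$. Together with Lemma~\ref{lem:ball}(1), this shows that $r$ is simplicial.

Let $s$ be the identity on $V(S)$, and let it send each vertex of $K$ to one of its preimages under $\omega$. By the definition of $H$, this is a simplicial map $K\star S\to\fl H\star S$. If $\sigma$ is a simplex of $\fl H$, then so is $\sigma\cup sr(\sigma)$. Hence $sr$ is homotopic to the identity on $\fl H$, and $s_*[\omega]=[\gamma]$. It follows that $s_*([\omega]\star[S])=[\gamma]\star[S]$.

Orient $T$ so that it agrees with $\gamma\star S$ outside the replaced star. Then $[T]-[\gamma]\star[S]$ is represented by a cycle in the full subcomplex of $\fl T$ spanned by $W$. The vertex $x$ is adjacent to all of $V(\Lambda)$. So Lemma~\ref{lem:ball}(3) and Lemma~\ref{lem:null} show that this class is null. Moreover $r$ maps that subcomplex into the closed star of $x$, which is contractible. Therefore $r_*[T]=r_*([\gamma]\star[S])=[\omega]\star[S]$.

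Applying Lemma~\ref{lem:nu} to $r$ and to $s$ gives $\nu(T)=\nu([\omega]\star[S])$, and hence the formula for $\SV{M(T)}$.
\end{proof}

\begin{remark}\label{rem:nonflag}
The sphere $T$ is not flag. The $2\ell$ vertices of $\pi$ other than the $a_i$, together with a facet of $\Lambda$, form a set of more than $n$ pairwise adjacent vertices.
\end{remark}

\section{Davis' manifolds of dimension at least 4}\label{sec:main}

Fix $n\ge4$ and put $S=J_{n-2}$. Constants in this section may depend on $n$.

Let $q\ge2$ and $1\le p\le P$ be integers, and let $\Gamma_q$, $\zeta$, $\eta$ be as in Theorem~\ref{thm:graphs}. Being bipartite, $\Gamma_q$ is a flag complex. Consider the closed walk that starts on $\zeta$, goes around a spanning tree of $\Gamma_q$, goes $p$ times around $\zeta$, and then stands still until its length is $2\abs{V(\Gamma_q)}+6P$. It is spanning and represents $p[\zeta]$. Let $T(p,P,q)$ be the sphere associated to it by Theorem~\ref{thm:realize}. Its number of vertices does not depend on $p$, and we denote it by $N(P,q)$. We have
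\begin{equation}\label{eq:size}
N(P,q)=O\bigl(P+(\log q)^{4/5}\bigr)
\end{equation}
and
\begin{equation}\label{eq:volume}
\SV{M(T(p,P,q))}=p\cdot v(P,q),\qquad v(P,q)=2^{N(P,q)}\,\nu([\zeta]\star[S]).
\end{equation}
Since $\nu([\zeta])=1/q$ and $\nu(S)>0$, Lemma~\ref{lem:nu}\ref{it:join} gives
\begin{equation}\label{eq:small}
0<v(P,q)\le2^{N(P,q)+n}\,\nu(S)/q.
\end{equation}

\subsection{The values of the simplicial volume}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $R,\delta>0$, and fix an integer $P>2R/\delta$. By \eqref{eq:size} and \eqref{eq:small}, $v(P,q)\to0$ as $q\to\infty$. Choose $q$ with $v(P,q)<R/P$, and then $m\ge0$ such that $v=2^mv(P,q)$ satisfies $R/P\le v<2R/P$. By Lemma~\ref{lem:stack}, stacking $m$ times on the spheres $T(p,P,q)$ gives the simplicial volumes $v,2v,\dots,Pv$. Since $v<\delta$ and $Pv\ge R$, every point of $[0,R]$ is within $\delta$ of one of them. This proves density.

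Now let $n=4$, so that $S=C_5$. The boundary of the $4$-simplex gives the manifold $S^4$ and the value $0$. Given positive integers $a$ and $b$, take $p=P=4a$ and $q=3b\cdot2^k$. By \eqref{eq:volume} and Lemma~\ref{lem:nu}\ref{it:pent},
\[ \SV{M(T(p,P,q))}=4a\cdot2^{N(P,q)}\cdot\frac3{4q}=2^{N(P,q)-k}\cdot\frac ab. \]
For fixed $a$ and $b$ we have $N(P,q)=O(k^{4/5})$, so $N(P,q)\le k$ when $k$ is large. Stacking $k-N(P,q)$ times gives the value $a/b$.
\end{proof}

\subsection{The number of minimal elements}

Theorem~\ref{thm:spectrum} already answers Question~\ref{q:main}: finitely many minimal elements would give a positive lower bound for the simplicial volume on $\Pos_n$. To count minimal elements, we show that one of them can lie below only a few of the spheres $T(1,1,q)$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $T^{(q)}=T(1,1,q)$, which lies in $\Pos_n$ by \eqref{eq:small}. By \eqref{eq:size}, there is $c_0>0$ such that $T^{(q)}$ has at most $N$ vertices whenever $2\le q\le\exp(c_0N^{5/4})$. Let $\mathcal M_N$ be a set of representatives of the minimal elements of $\Pos_n$ with at most $N$ vertices.

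A map of nonzero degree is surjective, so every triangulation dominated by $T^{(q)}$ has at most $N$ vertices. Thus for each $q$ in this range we can choose $U_q\in\mathcal M_N$ and a simplicial map $f_q\colon T^{(q)}\to U_q$ of degree $d_q\ne0$. The number $\abs{d_q}$ is at most the number of facets of $T^{(q)}$, hence at most $N^n$.

Let $s$ be the map from Theorem~\ref{thm:realize}, and consider the composition
\[ h_q\colon C_6\star S\xrightarrow{\ \eta\star\mathrm{id}\ }\Gamma_q\star S\xrightarrow{\ s\ }\fl{T^{(q)}}\xrightarrow{\ f_q\ }\fl{U_q}. \]
Modulo null classes, the successive images of $[C_6]\star[S]$ are $q[\zeta]\star[S]$, then $q[T^{(q)}]$, and then $qd_q[U_q]$. Therefore
\[ \nu\bigl((h_q)_*([C_6]\star[S])\bigr)=q\,\abs{d_q}\,\nu(U_q). \]
Since $\nu(U_q)>0$, the triple $(U_q,h_q,\abs{d_q})$ determines $q$. For a given $U_q$ there are at most $N^{6+\abs{V(S)}}$ possibilities for $h_q$. We conclude that
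\[ \abs{\mathcal M_N}\cdot N^{6+\abs{V(S)}+n}\ge\exp(c_0N^{5/4})-2, \]
and the theorem follows with $c=c_0/2$.
\end{proof}

\section{Dominance vs graph retractions}\label{sec:retract}

In this section $n\ge4$. We first prove part (i) of Theorem~\ref{thm:degree}.

\begin{proposition}\label{prop:minimal}
The triangulation $J_n$ is a minimal element of $\Pos_n$.
\end{proposition}

\begin{proof}
We know that $\nu(J_n)>0$. Let $f\colon J_n\to U$ be a simplicial map of nonzero degree onto a triangulated sphere. If $f$ is injective on vertices, it is an isomorphism. Suppose instead that $f(u)=f(v)$ for distinct vertices $u$ and $v$. We show that $f_*[J_n]$ is null in $\fl U$, which implies $U\notin\Pos_n$.

The sphere $J_n$ is a join of pentagons and at most one copy of $T_9$. If $u$ and $v$ lie in different factors, then $f(u)$ is adjacent to every other vertex of $U$, and $\fl U$ is a cone.

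Otherwise write $J_n=F\star F'$, where $F$ is the factor containing $u$ and $v$. Let $F_0$ be obtained from $F$ by identifying these two vertices. Then $f\colon J_n\to\fl U$ factors through $\fl{F_0}\star F'$, so it suffices to show that the image of $[F]$ in $\fl{F_0}$ is null.

If $u$ and $v$ are adjacent, then $F_0$ is a sphere because $F$ is flag \cite[Section 2.2]{Mil}. It is either $C_4$ or a $2$-sphere with $8$ vertices, so $\nu(F_0)=0$ by Example~\ref{ex:polygons} or Theorem~\ref{thm:milizia}.

If they are not adjacent, then at most one other vertex of $F$ is adjacent to neither. In the pentagon there is no such vertex. In $T_9$ there is one only when $u$ and $v$ are two of the three cone points, and it is the third. So Lemma~\ref{lem:null} applies to $\fl{F_0}$.
\end{proof}

Let $G$ be a graph containing $C_5$ as a subgraph. A \emph{retraction} of $G$ onto $C_5$ is a simplicial map $G\to C_5$ that is the identity on $C_5$; it may collapse edges.

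\begin{proposition}\label{prop:retract}
Let $G$ be a connected graph containing $C_5$ as an induced subgraph. Let $\omega$ be a spanning closed walk in $G$ with $[\omega]=d[C_5]$, where $d\ge1$. Let $T$ be given by Theorem~\ref{thm:realize} for $K=\fl G$ and $S=J_{n-2}$. Then $T$ dominates $J_n$ if and only if $G$ retracts onto $C_5$. Moreover, every simplicial map $T\to J_n$ has degree $0$ or $\pm d$.
\end{proposition}

\begin{proof}
If $\rho$ is a retraction, then $(\rho\star\mathrm{id})\circ r$ maps $T$ to $C_5\star S=J_n$ with degree $d$.

Conversely, let $f\colon T\to J_n$ have nonzero degree. Since $J_n$ is flag, $f$ extends to $\fl T$, and we can form $g=f\circ s\colon\fl G\star S\to J_n$. The only null class in $H_{n-1}(J_n)=\R[J_n]$ is zero. Hence
\[ \deg(f)\,[J_n]=d\cdot g_*([C_5]\star[S]). \]
So the restriction of $g$ to $C_5\star S$ is a simplicial self-map of $J_n$ of nonzero degree. It is surjective, hence bijective on vertices, hence an automorphism. This gives $\deg(f)=\pm d$.

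After composing with the inverse automorphism, we may assume that $g$ is the identity on $C_5\star S$. The image of a vertex of $G$ is then equal or adjacent to every vertex of $S$. No vertex of $S$ has this property, since a flag sphere is not a cone. Thus $g$ maps $G$ into $C_5$, and restricts to a retraction.
\end{proof}

Taking $G=C_5$, with the walk that goes $d$ times around it, proves part (ii) of Theorem~\ref{thm:degree}.

\subsection{Algorithmic considerations}

The input of our decision problem is the list of facets of a complex that is promised to be a sphere. We use the following result on the retraction problem for reflexive cycles.

\begin{theorem}[Feder and Hell \cite{FH}]\label{thm:FH}
It is NP-complete to decide whether a graph with a specified subgraph $C_5$ retracts onto that subgraph.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(iii)]
The problem is in NP, because one can check in polynomial time that a map of vertices is simplicial and compute its degree.

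Let $G$ be an instance of the problem in Theorem~\ref{thm:FH}. We may assume that $C_5$ is induced, as otherwise there is no retraction. We may also assume that $G$ is connected, as the other components can be sent to a vertex. Let $\omega$ go around a spanning tree and then once around $C_5$. The sphere $T$ of Proposition~\ref{prop:retract} is computable in polynomial time, and it dominates $J_n$ exactly when $G$ retracts onto $C_5$.
\end{proof}

\section{Other questions}\label{sec:questions}

By Remark~\ref{rem:nonflag}, our method produces no aspherical manifolds, and the following remains open.

\begin{question}
Let $n\ge4$. Does the poset of \emph{flag} triangulations in $\Pos_n$ have finitely many minimal elements?
\end{question}

In particular, we do not know whether every flag $3$-sphere with $\chi(M(T))\ne0$ dominates $T_{10}$ or $T_{12}$ \cite[Question 6.15]{Mil}. Theorem~\ref{thm:count} does rule out one approach. The minimal elements of $\Pos_n$ form an infinite antichain, so dominance is not a well-quasi-order on the triangulations of $S^{n-1}$, as it is for $S^2$ \cite[Section 7]{Mil}. A proof of finiteness would have to use flagness.

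The exponent $5/4$ comes from the greedy identification of vertices in Section~\ref{sec:2dim}, and we do not expect it to be optimal.

\begin{question}
How many minimal elements of $\Pos_n$ have at most $N$ vertices? How small can a positive value of $\SV{M(T)}$ be when $T$ has $N$ vertices?
\end{question}

\end{document}
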